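\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Locally finite backreaction makes the Hartle-Hawking state\\
the unique maximum of entanglement entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement entropy of a field outside a black hole is known to
exceed its Hartle-Hawking value by at most the added mass divided by
the Hawking temperature. For a free scalar field whose time-averaged
mass function obeys a bound at every radius, we prove that only the
value of that bound at the horizon matters as the cutoff is removed.
In this limit the Hartle-Hawking state is the maximum among all pure
states of bounded energy density, without fixing the energy, and is
unique up to unitary transformations beyond the horizon. For a cavity
inside the photon sphere, we find the leading behavior of the largest
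excess at small cutoff, including its coefficient.
\end{abstract}

\maketitle

A quantum field outside a black hole is entangled with the field
beyond the horizon, and this entanglement has long been studied as a
source of black hole entropy~\cite{BKLS,Srednicki}. For a unit vector
$|\psi\rangle$ in a product ${\cal F}_I\otimes{\cal F}_{II}$ of
Hilbert spaces, it is measured by
\begin{equation}
 S_{ent}=-\Tr\rho\ln\rho,\qquad
 \rho=\Tr_{II}|\psi\rangle\langle\psi| .
\end{equation}

In Ref.~\cite{Mukohyama}, Mukohyama showed that the Hartle-Hawking
state~\cite{HH} of a scalar field maximizes $S_{ent}$ at fixed energy,
and argued that finiteness of the total mass fixes the energy at
leading order in the ultraviolet cutoff. Finite changes of energy were
left out. They are covered by the later bound~\cite{MMR,Casini}
\begin{equation}
 \Delta S\le\beta\,\Delta M, \label{casini}
\end{equation}
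where $1/\beta$ is the Hawking temperature, and $\Delta S$ and
$\Delta M$ are the entanglement entropy and the exterior Killing
energy measured from their Hartle-Hawking values. The difference of
the two sides is a relative entropy. This identity underlies the proof
of the generalized second law~\cite{Wall} and the cutoff-free
treatments of generalized entropy~\cite{CLPW,KLS}, and recent
Bekenstein-type bounds~\cite{Longo,BW} estimate its flat-space terms
by an energy. The bound (\ref{casini}) is optimal in terms of
$\Delta M$ alone, as we shall confirm. It therefore does not tell us
whether the Hartle-Hawking state remains a maximum when the energy is
free to increase.

In this letter, we answer this question by controlling the
backreaction at each radius. The total mass in (\ref{casini}) is then
replaced by the mass allowed at the horizon, which vanishes for
bounded energy density. We also prove uniqueness and stability of the
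maximum, and compute the leading correction due to the cutoff.

We use the model of Ref.~\cite{Mukohyama}: a minimally coupled, real,
free scalar field $\phi$ of mass $m\ge0$ in the two exterior regions
$I$ and $II$ of the spacetime
\begin{equation}
 ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2 .
\end{equation}
Here $f$ is smooth on $[r_0,L]$, has a simple zero at $r_0$, and is
positive elsewhere. The horizon area is $A=4\pi r_0^2$. Our unit of
length makes the surface gravity equal to one, so that $\beta=2\pi$.
As in the brick wall model~\cite{tHooft,MI}, $\phi$ vanishes at a
fixed outer radius $L$ and at the radius $r_1$ whose proper distance
from the horizon is $\alpha$.

Let $y$ be the tortoise coordinate, $dy=dr/f$, with its origin chosen
so that $f\simeq2(r-r_0)\simeq e^{2y}$ up to relative errors
$O(e^{2y})$. The walls are at $y_1=\ln\alpha+o(1)$ and $y_L$. With a
prime on a function of $y$ denoting $d/dy$, the radial modes obey
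\begin{align}
 {\cal L}\chi&\equiv-r^{-2}(r^2\chi')'+U\chi=\omega^2\chi,
 \label{mode}\\
 U&=f\,[\,l(l+1)/r^2+m^2\,],\nonumber
\end{align}
and $\int r^2\chi^2dy=1$. We take $\chi$ and the spherical harmonics
real, and label the modes by $j=(n,l,l_z)$. The energy of one quantum
is distributed in $y$ with the probability density
\begin{equation}
 e_j=\frac{r^2}{2\omega_j^2}
 \left[\chi_j'^2+(\omega_j^2+U)\chi_j^2\right],
\end{equation}
and $w_j(y)=\int_y^{y_L}e_j$ is the fraction lying outside $y$.

The spaces ${\cal F}_I$ and ${\cal F}_{II}$ are the Fock spaces of the
two regions. For a matrix $k$ we write
$\hat k=\sum k_{ij}a_i^\dagger a_j$ on ${\cal F}_I$. The
normal-ordered Hamiltonian is $H=\hat h$ with
$h={\rm diag}(\omega_j)$. In terms of its eigenstates, the
Hartle-Hawking state with cutoff is~\cite{Israel,Mukohyama}
\begin{equation}
 |\psi_H\rangle=Z^{-1/2}\sum_a e^{-\beta E_a/2}
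 |a\rangle_I\otimes|a\rangle_{II}.
\end{equation}
Its reduced state is $\sigma=e^{-\beta H}/Z$, with occupation numbers
$\bar n_j=1/(e^{\beta\omega_j}-1)$. The symbol $\delta$ will denote an
expectation value in $\psi$ minus that in $\psi_H$. Thus
$\Delta M=\delta\langle H\rangle$, while
$\Delta S=S_{ent}(\psi)-S_{ent}(\psi_H)$.

We now specify what finite backreaction means. As in
Ref.~\cite{Mukohyama}, we take as known that thermal excitations at
the Hawking temperature cancel the divergent Boulware
energy~\cite{MI}, and we measure the backreaction from that of
$\psi_H$. All state-independent terms then drop out. The Einstein
constraint shifts $g^{rr}$ by $-2G\,\delta M(r,t)/r$, where
\begin{equation}
 \delta M(r,t)=-\int_{r_1}^r d\tilde r\,\tilde r^2\!\int d\Omega\,
 \delta\langle T^t_t\rangle .
\end{equation}
So the whole mass function should be controlled, and not only its
value $\Delta M$ at $r=L$.

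We shall need only an upper bound on the time average
\begin{equation}
 \delta M_\tau(r)=\int dt\,
 \frac{2\tau\sin^2(t/2\tau)}{\pi t^2}\,\delta M(r,t).
\end{equation}
This average multiplies a term of frequency $\nu$ by
$\max(1-\tau|\nu|,0)$. It is defined whenever
$\langle H\rangle<\infty$, because the terms $a^\dagger a$ form an
operator between $0$ and $H$, and only finitely many terms $aa$
survive. Since the radial spectrum is simple, its limit as
$\tau\to\infty$ is
\begin{equation}
 \delta M_\infty(r)=\sum_j\omega_j\,\delta n_j\,[1-w_j(y)],
 \label{Minf}
\end{equation}
where $n_j=\langle a_j^\dagger a_j\rangle$. For a given function
$\mu$, we say that a pure state with $\langle H\rangle<\infty$
satisfies {\it the local backreaction condition (LBC)} if
\begin{equation}
 \delta M_\tau(r)\le\mu(r)\qquad(r_1\le r\le L).
\end{equation}
The supremum of $\Delta S$ over these states is denoted by
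$\Delta S_{max}$.

Note that a state whose energy density exceeds that of $\psi_H$ by at
most $b/(4\pi L^2)$, everywhere and at all times, satisfies LBC with
$\mu=b(r-r_0)$ for every $\tau$. A constant $\mu$ bounds the mass
without restricting how much of it lies at the horizon. In all cases
(\ref{casini}) gives $\Delta S_{max}\le\beta\mu(L)$. Our results are
the following two statements.

(A) {\it Let $\mu$ be a fixed non-negative, non-decreasing function on
$(r_0,L]$, and let $\mu_0=\lim_{r\to r_0}\mu(r)$. If $\alpha\to0$ and
$\tau\to\infty$ at any relative rate, then
\begin{equation}
 \Delta S_{max}\to\beta\mu_0 . \label{A1}
\end{equation}
Moreover, uniformly over the states satisfying LBC,
\begin{equation}
 e^{(\Delta S-\beta\mu_0)/2}\le
 \sup_V|\langle\psi_H|{\bf 1}\otimes V|\psi\rangle|+o(1),
 \label{A2}
\end{equation}
where $V$ runs over the unitary operators on ${\cal F}_{II}$.}

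(B) {\it Suppose that $d(f/r^2)/dr>0$ on $[r_0,L]$. Let $\tau=\infty$
and $\mu=b(r-r_0)$, where $b$ may depend on $\alpha$ subject to
$b_0\le b\le\alpha^{-\gamma}$, with constants $b_0>0$ and $\gamma<4$.
Then, as $\alpha\to0$,
\begin{equation}
 \Delta S_{max}=[1+o(1)]
 \left[\frac{13\,Ab}{45\ln(A/b\alpha^4)}\right]^{1/2}. \label{B}
\end{equation}
A fixed positive fraction of this value is reached by stationary
states with $|\delta\langle T^t_t\rangle|\le b/(4\pi L^2)$ at every
point.}

The generalized second law~\cite{Wall} makes (\ref{A1}) plausible,
since a horizon that absorbs no energy cannot grow. Here, however, we
assume neither regularity of the state at the horizon nor relaxation,
and the state may vary arbitrarily with $\alpha$. Also, $\tau$ in (A)
may be much shorter than the time $\ln(1/\alpha)$ needed to reach the
inner wall. Below, $C$ and $c$ are positive constants independent of
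$\alpha$, $\tau$, the state and the mode.

Both proofs rest on a general statement:
{\it let $\tilde H\ge0$ have a Gibbs state
$\tilde\sigma=e^{-\beta\tilde H}/\tilde Z$ and finite expectation
values in $\psi$ and $\psi_H$. Put $D_0=D(\sigma\|\tilde\sigma)$,
where $D$ is the relative entropy. Then
\begin{multline}
 \exp\tfrac12\big(\Delta S-\beta\,\delta\langle\tilde H\rangle-D_0\big)\\
 \le\min\big\{1,\,F+\sqrt{D_0}\big\}, \label{general}
\end{multline}
where $F$ is the supremum in (\ref{A2}).}
The choice $\tilde H=H$ gives (\ref{casini}). Imposing local
constraints through a modified Gibbs state is a standard
idea~\cite{Zubarev}. What we have to show is that $\tilde H$ can be
essentially the averaged energy of a thin layer at the horizon while
$D_0$ stays small.

To prove (\ref{general}), subtract the expressions for
$D(\rho\|\tilde\sigma)$ and $D_0$ in terms of energy and entropy. This
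shows that its left side is $e^{-D(\rho\|\tilde\sigma)/2}$. By
Jensen's inequality, that is at most
$\Tr\sqrt\rho\sqrt{\tilde\sigma}\le1$. The same inequality gives
$\|\sqrt\sigma-\sqrt{\tilde\sigma}\|_2^2\le2-2e^{-D_0/2}\le D_0$.
Hence $\Tr\sqrt\rho\sqrt{\tilde\sigma}\le
\Tr\sqrt\rho\sqrt\sigma+\sqrt{D_0}$, and
$\Tr\sqrt\rho\sqrt\sigma\le F$ by Uhlmann's theorem~\cite{Uhlmann}.

We shall use $\tilde H=\hat k$ with a positive matrix $k$. If $k$ has
eigenvalues $k_i$ and eigenvectors $|i\rangle$, the Bose partition
function gives
\begin{align}
 D_0&=\sum_{i,j}|\langle i|j\rangle|^2R(\beta k_i,\beta\omega_j),
 \label{D0}\\
 R(\tilde x,x)&=\int_x^{\tilde x}(\tilde x-v)\frac{g(v)}{v^2}dv,\quad
 g(v)=\frac{(v/2)^2}{\sinh^2(v/2)}.\nonumber
\end{align}
Here $R$ is the remainder of the first-order Taylor expansion of
$-\ln(1-e^{-x})$. The function $g$ decreases and obeys
$g(v)\le Ce^{-v/2}$. From $\ln(x/\tilde x)\le x/\tilde x-1$ we get
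\begin{equation}
 R(\tilde x,x)\le g(\min\{x,\tilde x\})\,
 \frac{(x-\tilde x)^2}{x\tilde x}. \label{R}
\end{equation}

First, we collect estimates for (\ref{mode}) that hold for any $L$.
For a real solution $u$ with $\omega>0$, the quantity
${\cal E}=u'^2+\omega^2u^2$ obeys
\begin{equation}
 |{\cal E}'|\le(U/\omega+4f/r)\,{\cal E}. \label{gronwall}
\end{equation}
If $u(y_L)=0$ and $U\ge\omega^2$ on $[y,y_L]$, then
$(r^2uu')'\ge0$ there. Hence $uu'\le0$ on that interval, and
\begin{equation}
 (r^4u'^2)'=2r^4(U-\omega^2)uu'\le0 . \label{forbidden}
\end{equation}
For a mode $\chi$ and a real Lipschitz function $\eta$, integration by
parts gives
\begin{equation}
 \int r^2\big[(\eta\chi)'^2+(U-\omega^2)\eta^2\chi^2\big]
 =\int r^2\eta'^2\chi^2 . \label{parts}
\end{equation}
Put $s=(l+1)e^y/[r_0(1+\omega)]$. For $y\ge y_1+1$ we then have
\begin{equation}
 \omega^2w(y)\le C(1+\omega^2)\min\{1,s^{-4}\}
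 \int_{y-1}^{y_L}\chi^2 . \label{local}
\end{equation}
Indeed, letting $\eta$ rise linearly from $0$ to $1$ on
$[y-\frac13,y]$ bounds the left side by
$C(1+\omega^2)\int_{y-1/3}^{y_L}\chi^2$. If $s$ is at least a suitable
constant $s_0$, then $l\ge1$ and
$U-\omega^2\ge U/2\ge cs^2(1+\omega)^2$ beyond $y-1$. Two more uses of
(\ref{parts}), with $\eta$ rising on the two preceding intervals of
length $\frac13$, each gain a factor $Cs^{-2}$.

Fix $y$ for the proof of (A). Any function
$u=\sum_nc_n\chi_{nl}/\omega_{nl}$ with $\sum c_n^2=1$ has
$\int r^2u'^2\le1$ and $u(y_L)=0$, so that
$u(y_0)^2\le(y_L-y_0)/r_0^2$ at every point $y_0$. Maximizing over
$c_n$ gives the same bound for
$\sum_n\chi_{nl}(y_0)^2/\omega_{nl}^2$. With (\ref{local}), this
yields
\begin{equation}
 \sum_n\frac{w_{nl}(y)}{(1+\omega_{nl})^6}\le\frac{C_y}{(1+l)^4}.
 \label{weyl}
\end{equation}

For a frequency interval $J$, let
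$v_{l,J}=\sum_{\omega_{nl}\in J}w_{nl}(y)$. We claim that, for fixed
$l$ and $E$,
\begin{equation}
 \sup\{v_{l,J}:J\subset[0,E],\ |J|\le1/\tau\}\to0 \label{noatom}
\end{equation}
as $\alpha\to0$ and $\tau\to\infty$. This is a version of the
principle that only bound states survive a long time
average~\cite{Ruelle}.

Suppose that (\ref{noatom}) fails along a sequence of intervals
shrinking to a point $\omega$. By (\ref{local}), there are functions
$u$ as above, built from frequencies in $J$, with $|u(y_0)|\ge c$ at
some $y_0\in[y-1,y_L]$. They are equicontinuous, and
$\|({\cal L}-\omega^2)u\|\le
\max_J|\omega_{nl}^2-\omega^2|/\omega_{nl}\to0$. A subsequence
therefore converges locally to a nonzero solution of (\ref{mode}) on
$(-\infty,y_L]$ with $u(y_L)=0$ and $\int{\cal E}dy<\infty$. This
contradicts (\ref{gronwall}) if $\omega>0$, because
$\int f\,dy<\infty$, and it contradicts (\ref{forbidden}) if
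$\omega=0$. So (\ref{noatom}) holds. With (\ref{weyl}) and dominated
convergence in $l$, it also gives
\begin{equation}
 v_0\equiv\sum_{\omega_j\le1/\tau}w_j(y)\to0 .
\end{equation}

Next, we construct $\tilde H$. In each sector $(l,l_z)$, the vector
$\Phi=(\dot\phi,\phi',\sqrt U\phi)$ has the expansion
$\sum_n\sqrt{\omega_n}\,a_n\zeta_ne^{-i\omega_nt}+{\rm h.c.}$, with the
orthonormal functions
$\zeta_n=(-i\omega_n\chi_n,\chi_n',\sqrt U\chi_n)/(\sqrt2\omega_n)$.
The matrix $p_{nn'}=\int_y^{y_L}r^2\bar\zeta_n\cdot\zeta_{n'}$ obeys
$0\le p\le1$ and $p_{nn}=w_n(y)$. Let $p_J$ be its restriction to the
frequencies in $J$. The energy outside $y$ is the sum over sectors of
$\frac12\int_y^{y_L}r^2:\!\Phi^\dagger\!\cdot\Phi\!:$.

Divide the frequency axis into cells of length $1/\tau$ with a
uniformly random shift. Two frequencies $\nu$ and $\tilde\nu$ share a
cell with probability $\max(1-\tau|\nu-\tilde\nu|,0)$. Hence the
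averaged energy outside $y$ is the mean over shifts of
\begin{equation}
 \sum_{l,l_z,J}X_J,\qquad
 X_J=\frac12\int_y^{y_L}r^2:\!\Phi_J^\dagger\cdot\Phi_J\!:\,,
\end{equation}
where $\Phi_J$ is the part of $\Phi(t=0)$ with frequencies in the cell
$J$. For a positive interval, $X_J=X_{-J}$ is the second quantization
of $\frac12h^{1/2}p_Jh^{1/2}$. For the cell $J_+\cup(-J_-)$ containing
zero, we have $\Phi_J=\Phi_{J_+}+\Phi_{J_-}^\dagger$. The operator
Schwarz inequality and the commutation relations then give
\begin{equation}
 X_J\le2X_{J_+}+2X_{J_-}+\frac12\sum_{\omega_n\in J_-}\omega_nw_n .
\end{equation}

Let $P$ be the block-diagonal matrix with blocks $P_J=p_J$ on the
positive cells and $2p_{J_+}$ on $J_+$. Let $X$ be the second
quantization of $h^{1/2}Ph^{1/2}$. The distribution of the cells is
symmetric under reflection, so the averaged energy outside $y$ is at
most the mean of $X$ plus $v_0/(2\tau)$. In the state $\sigma$ that
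energy is at least $\langle X\rangle-v_0/\beta$, since
$\omega_j\bar n_j\le1/\beta$. Thus, for $\tau\ge1$ and any state
satisfying LBC, there is a shift for which
$\delta\langle H-X\rangle\le\mu(r)+v_0$. For a fixed $0<\theta<1$ we
set $\tilde H=\theta H+(1-\theta)(H-X)$. Using LBC at $r=L$ as well,
we obtain
\begin{equation}
 \delta\langle\tilde H\rangle\le\theta\mu(L)+\mu(r)+v_0 .
 \label{dH}
\end{equation}

Once $v_0\le\frac12$ we have $0\le P\le1$, so $\tilde H=\hat k$ with
$\theta h\le k\le h$. Let $\omega_J=\inf J$. By (\ref{R}), one block
contributes to (\ref{D0}) at most $g(\beta\theta\omega_J)$ times
\begin{equation}
 \Tr\big[(h-k)h^{-1}(h-k)k^{-1}\big]
 \le\frac{\Tr P_J^2}{\theta}\le\frac{4v_{l,J}^2}{\theta}.
\end{equation}
Summing one factor $v_{l,J}$ by means of (\ref{weyl}), we find
\begin{equation}
 D_0\le C_{y,\theta}\sum_l\frac{2l+1}{(1+l)^4}
 \sup_J\frac{(1+\omega_J)^6\,v_{l,J}}{e^{\pi\theta\omega_J}} .
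\end{equation}
By (\ref{weyl}), the quantity under the supremum is uniformly bounded,
and uniformly small for large $\omega_J$. By (\ref{noatom}), the
supremum then tends to zero for each $l$. Hence $D_0\to0$, uniformly
in the shift. We insert this and (\ref{dH}) into (\ref{general}), and
afterwards let $\theta\to0$ and $r\to r_0$. This gives (\ref{A2}) and
$\limsup\Delta S_{max}\le\beta\mu_0$.

For the opposite inequality, change $\beta$ in $\psi_H$ to the value
$\tilde\beta\le\beta$ for which $\Delta M=\mu_0$. The new state is
stationary and has all $\delta n_j\ge0$, so it satisfies LBC by
(\ref{Minf}). Its entropy excess is at least $\tilde\beta\mu_0$. The
number of modes with $\omega_j\le1$ diverges as $y_1\to-\infty$, and
so does the heat capacity $\sum_jg(\beta\omega_j)$. Therefore
$\tilde\beta\to\beta$, and (A) is proved. For constant $\mu$, this
also shows that (\ref{casini}) is optimal.

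We turn to (B), whose hypothesis implies $U'\ge cU$ for all $l$. For a
mode, put $\Pi=\chi'^2+(\omega^2-U)\chi^2$. Then
\begin{equation}
 \Pi'=-4(f/r)\chi'^2-U'\chi^2,\qquad\Pi(y_L)\ge0 .
\end{equation}
So $\Pi$ is non-negative and non-increasing, and
$\int_y^{y_L}U\chi^2\le C\,\Pi(y)$. Also,
\begin{equation}
 2\omega^2e=r^2(\Pi+2U\chi^2). \label{ePi}
\end{equation}
If $s\ge s_0$, then $1+\omega^2\le CU$ beyond $y-1$, and
(\ref{local}) gives $\omega^2w(y)\le Cs^{-4}\,\Pi(y-1)$. If $s<s_0$,
we integrate (\ref{ePi}) up to $\min\{y+\ln(s_0/s),y_L\}$ and use the
previous case for the rest. This replaces $s^{-4}$ by
$1+\ln(s_0/s)$. Integrating all the way to $y_L$ replaces it by
$1+y_L-y$. On the other hand, (\ref{ePi}) gives
$2\omega^2[1-w(y)]\ge r_0^2(y-y_1-1)\Pi(y-1)$. Thus, for every mode
and $y>y_1+1$,
\begin{equation}
 \frac{w(y)}{1-w(y)}\le
 C\,\frac{\min\{\ln(1+s^{-4}),\,1+y_L-y\}}{y-y_1-1}. \label{key}
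\end{equation}

The relevant layer has the thickness $\ell$ defined by
\begin{equation}
 \ell^4=\frac{13A}{180\pi^2b\ln(A/b\alpha^4)} . \label{ell}
\end{equation}
We put $y_\ell=\ln\ell$ and $z=y-y_\ell$, together with
\begin{equation}
 \Lambda=y_\ell-y_1,\quad q=\frac{(l+1)\ell}{r_0},\quad
 S_*=\frac{A}{2\pi^2\Lambda\ell^2}.
\end{equation}
The assumptions on $b$ give $\ell\to0$,
$\Lambda\simeq\frac14\ln(A/b\alpha^4)\to\infty$ and
$y_L-y_1\le C\Lambda$.

Let $(\omega,q)$ stay in a compact subset of $(0,\infty)^2$. For $z$
bounded above, $U$ and $f$ are $O(e^{2z})$. Also
$w_j(y_\ell)=O(1/\Lambda)$ by (\ref{key}). Hence (\ref{gronwall}) and
$\int e_j=1$ give, for $z\le0$,
\begin{align}
 e_j(y)&=e_j(y_1)[1+O(e^{2z})],\quad
 \frac1{e_j(y_1)}=\Lambda+O(1),\nonumber\\
 1-w_j(y)&=\frac{y-y_1}{\Lambda}\,[1+O(1/\Lambda)]. \label{flat}
\end{align}
These relations use only $\ell\to0$ and $\Lambda\to\infty$, and we
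shall also apply them with other values of $\ell$.

By (\ref{flat}), the functions $r_0(\Lambda/2)^{1/2}\chi_j/\omega_j$
have bounded Cauchy data at $z=0$. Any limit $u$ solves
$u''+(\omega^2-q^2e^{2z})u=0$ and has ${\cal E}\to1$ as
$z\to-\infty$. By (\ref{key}), the energy at large $z$ is uniformly
small. The small-argument form of the Bessel function~\cite{DLMF} then
identifies $u$ as $\pm(\sinh\pi\omega/\pi\omega)^{1/2}K_{i\omega}(qe^z)$.
Consequently, uniformly on compact sets of $(\omega,q,z)$,
\begin{align}
 \Lambda\,g(\beta\omega)^{1/2}w_j(y)&\to W_\omega(qe^z),\label{limit}\\
 W_\omega(q)&=\int_q^\infty\!\frac{dx}{x}
 \big[(x\partial_xK_{i\omega})^2+(\omega^2+x^2)K_{i\omega}^2\big].
 \nonumber
\end{align}

We also need to count modes. The phase $\arctan(\omega u/u')$ of a
solution advances at the rate $\omega+O(e^{2z})$, and there is at most
one zero where $U>\omega^2$. By Sturm's oscillation theorem, the
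number of radial frequencies below $\omega$ is
$\Lambda\omega/\pi+O(1)$ on the same compact sets. Hence the measure
\begin{equation}
 {\cal N}=\frac{2\pi^2\ell^2}{A\Lambda}\sum_j\delta_{(\omega_j,q_j)}
\end{equation}
converges to $q\,dq\,d\omega$ on compact rectangles in
$(0,\infty)^2$. The min-max principle gives
$\omega_{nl}\ge n\pi r_0/[L(y_L-y_1)]$, so that for all $\omega$ and
$q$,
\begin{equation}
 {\cal N}([0,\omega]\times[0,q])\le C\omega q^2 . \label{count}
\end{equation}
For ${\cal K}=[1/N,N]^2$ with $N$ fixed, (\ref{limit}) now gives
\begin{equation}
 \sum_{(\omega_j,q_j)\in{\cal K}}\!\!
 g(\beta\omega_j)w_j(y_\ell)w_j(y)=S_*[Q_N(e^{2z})+o(1)],
 \label{sum}
\end{equation}
locally uniformly in $z$. Here $Q_N$ is the contribution of
${\cal K}$ to
\begin{equation}
 Q(\xi)=\int_0^\infty\!d\omega\int_0^\infty\!q\,dq\,
 W_\omega(q)W_\omega(q\sqrt\xi).
\end{equation}

This function can be computed. By Bessel's equation, the bracket in
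$W_\omega$ equals $[\frac12(x\partial_x)^2+2\omega^2]K_{i\omega}^2$.
For $a>0$ one has~\cite{GR}
\begin{equation}
 \int_0^\infty x^{2a-1}K_{i\omega}^2\,dx
 =\frac{2^{2a-3}\Gamma(a)^2|\Gamma(a+i\omega)|^2}{\Gamma(2a)},
\end{equation}
and integration by parts therefore gives
\begin{equation}
 \int_0^\infty\! q^{2a-1}W_\omega\,dq
 =\frac{2^{2a-2}\Gamma(a)^2|\Gamma(a+1+i\omega)|^2}{\Gamma(2a+1)} .
 \label{mellinW}
\end{equation}
For $0<a<1$, Barnes' beta integral~\cite{DLMF} gives
\begin{multline}
 \int_0^\infty|\Gamma(a+1+i\omega)\Gamma(2-a+i\omega)|^2d\omega\\
 =\frac{\pi}{30}\,\Gamma(2a+2)\Gamma(4-2a).
\end{multline}
The Mellin transform of $Q$ is twice the $\omega$ integral of the
product of (\ref{mellinW}) at $a$ and at $1-a$. Thus
\begin{equation}
 \int_0^\infty\xi^{a-1}Q\,d\xi
 =\frac{\pi^3}{60}\,\frac{(1+2a)(3-2a)}{\sin^2\pi a}.
\end{equation}
Its inverse, as two Euler beta integrals verify, is
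\begin{equation}
 Q(\xi)=\frac{\pi}{60}\int_0^\infty
 \frac{3+14x+3x^2}{(1+x)^3}\,\frac{dx}{\xi+x}.
\end{equation}
So $Q$ is convex and diverges as $\xi\to0$. At $\xi=1$ its value is
$Q(1)=13\pi/180$ and its slope is $-Q(1)/2$. Hence
\begin{equation}
 Q(\xi)\ge\tfrac12(3-\xi)\,Q(1). \label{tangent}
\end{equation}
The choice (\ref{ell}) makes $Q(1)S_*$ asymptotic to the right side of
(\ref{B}). For bounded $\xi=e^{2z}$, it also gives
\begin{equation}
 \beta b(r-r_0)\simeq\pi b\ell^2\xi\simeq\tfrac12Q(1)S_*\,\xi .
 \label{budget}
\end{equation}

For the upper bound in (B), we take
$\tilde H=\sum_j\omega_j[1-w_j(y_\ell)]a_j^\dagger a_j$. By
(\ref{Minf}), LBC and (\ref{budget}),
$\beta\,\delta\langle\tilde H\rangle\le[\frac12+o(1)]Q(1)S_*$. On
${\cal K}$, the $j$th term of (\ref{D0}) is
$\frac12g(\beta\omega_j)w_j(y_\ell)^2[1+o(1)]$. For all modes,
(\ref{key}) gives $1-w_j(y_\ell)\ge c$, and with (\ref{R}) it bounds
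this term by
\begin{equation}
 C\Lambda^{-2}e^{-c\omega}\ln^2[1+(1+\omega)^4/q^4].
\end{equation}
We sum this bound over dyadic rectangles with (\ref{count}). The modes
outside ${\cal K}$ then contribute a fraction of $S_*$ that tends to
zero as $N\to\infty$, uniformly in $\alpha$. So
$D_0=[\frac12+o(1)]Q(1)S_*$ by (\ref{sum}), and (\ref{general}) gives
$\Delta S\le[1+o(1)]Q(1)S_*$.

For the lower bound, LBC must be met at every radius. We use
purifications of products of one-mode thermal states with occupation
numbers $\bar n_j+\delta n_j$. They are stationary in region $I$, so
(\ref{Minf}) is their mass function at all times. When the modified
frequencies lie in a fixed compact set and the $\delta n_j$ tend to
zero uniformly, Taylor expansion of the one-mode entropy gives
\begin{equation}
 \Delta S=\beta\Delta M-[1+o(1)]\sum_j
 \frac{\delta n_j^2}{2\bar n_j(\bar n_j+1)} . \label{entropy}
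\end{equation}

Fix a small $\epsilon>0$, and $\xi_0<1$ with $Q(\xi_0)\ge2Q(1)$. By
Dini's theorem, we can fix $N$ so that $Q-Q_N\le\epsilon/2$ on
$[\xi_0,4]$. For the modes in ${\cal K}$, set
\begin{equation}
 \delta n_j=\beta\omega_j\bar n_j(\bar n_j+1)\,w_j(y_\ell).
\end{equation}
This adds an energy $E_+$ of order $\Lambda S_*$. We remove most of it
from a second family, the modes with $1\le\omega\le2$ and
$1\le qe^{-\Lambda/2}\le2$. Their occupation numbers are lowered by a
common amount, chosen so that
\begin{equation}
 \beta\Delta M=\left[\tfrac32Q(1)-\epsilon\right]S_* .
\end{equation}
The removed energy is $E_+[1+O(1/\Lambda)]$. The second family has of
order $\Lambda^2e^{\Lambda}S_*$ members, so it contributes only
$O(e^{-\Lambda}S_*)$ to the sum in (\ref{entropy}). By (\ref{sum}),
\begin{equation}
 \Delta S\ge[Q(1)-\epsilon+o(1)]\,S_* . \label{lower}
\end{equation}

Let us check LBC. Where $x=(y-y_1)/\Lambda\le\frac34$, we apply
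(\ref{flat}) to both families, with $\Lambda/2$ in place of $\Lambda$
for the second. Since $w_j$ decreases with $y$, and
$\min\{2x,1\}\ge\frac43x$ in this range,
\begin{equation}
 \frac{\delta M}{E_+}\le[1+o(1)]\,x-[1-o(1)]\min\{2x,1\}\le0 .
\end{equation}
Where $x>\frac34$, the second family has
$w_j(y)=O(e^{-\Lambda}/\Lambda)$ by (\ref{key}), so that
\begin{equation}
 \beta\,\delta M=\beta\Delta M-
 \sum_{\cal K}g(\beta\omega_j)w_j(y_\ell)w_j(y)+o(S_*).
\end{equation}
The sum is positive and decreases with $y$. For $\xi\le\xi_0$ it is at
least its value at $\xi_0$, and hence $\delta M<0$. For
$\xi_0\le\xi\le4$, (\ref{sum}) and (\ref{tangent}) give
\begin{equation}
 \beta\,\delta M\le
 \left[\tfrac12Q(1)\xi-\tfrac12\epsilon+o(1)\right]S_*,
\end{equation}
which is below (\ref{budget}). For $\xi\ge4$, we have
$\beta\,\delta M\le\frac32Q(1)S_*$, while
$\beta b(r-r_0)\ge[2+o(1)]Q(1)S_*$. Thus LBC holds for small $\alpha$,
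and (\ref{B}) follows from (\ref{lower}) as $\epsilon\to0$.

It remains to treat states of bounded energy density. For
$1\le\omega\le2$, raise $n_j$ by $\epsilon/\Lambda$ when $1\le q\le2$,
and lower it by a common amount when $N\le q\le2N$. Choose this amount
so that $\sum\omega_j|\delta n_j|e_j(y_1)$ has the same value $Y$ in
both families. Then $Y$ is of order $\epsilon S_*$. Applying
(\ref{flat}) with $\ell$ and with $\ell/N$ gives
$\Delta M=Y[\ln N+O(1)]$, where the error is bounded independently of
$N$. So $\Delta M\ge Y$ for a large fixed $N$, and (\ref{entropy})
gives $\Delta S\ge(c\epsilon-C\epsilon^2)S_*$.

The change of energy density is
$\sum_j\omega_j\delta n_je_j(y)/(4\pi r^2f)$. For $z\le0$ the constant
terms in (\ref{flat}) cancel, and this change is $O(Y/\ell^2)$. The
same holds for $z>0$, where $f\ge c\ell^2$ and
$e_j(y)\le Ce_j(y_1)$. The last inequality follows from
(\ref{gronwall}) as long as $U\le2\omega^2$. Further out, $\Pi\ge0$
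gives $U\chi^2\le2\chi'^2$, and (\ref{forbidden}) bounds $\chi'^2$.
Since $Y/\ell^2=O(\epsilon b)$, a small fixed $\epsilon$ meets the
required bound with $\Delta S\ge cS_*$. This proves (B).

We conclude that, as $\alpha\to0$, no state obeying a fixed bound on
its energy density has more entanglement entropy than the
Hartle-Hawking state, even by a finite amount. By (\ref{A2}), any
family of such states with $\Delta S\to0$ approaches $\psi_H$ in norm,
after unitary transformations in region $II$. No stronger uniqueness
is possible, since these transformations leave $\rho$ unchanged.

Statement (B) also covers a cutoff at the Planck length. For a
Schwarzschild black hole its hypothesis is $L<3r_0/2$. The requirement
that the averaged $g^{rr}$ be non-negative outside the wall is exactly
LBC with $b=1/(2G)$. Let $\alpha$ be a fixed multiple of $\sqrt G$,
and let $S_{BH}=A/(4G)\to\infty$ with $L/r_0$ and $mr_0$ fixed. The
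bound (\ref{casini}) then allows an excess $2S_{BH}(L-r_0)/r_0$,
whereas (\ref{B}) gives
\begin{equation}
 \Delta S_{max}\simeq
 \left(\frac{26\,S_{BH}}{45\ln S_{BH}}\right)^{1/2}.
\end{equation}
The layer that decides this value has thickness
$\ell\sim(GA/\ln S_{BH})^{1/4}$. Up to the logarithm, this is the
quantum width of the horizon estimated by Marolf~\cite{Marolf}.

Unlike (\ref{casini}), our statements are proved only for a free field
on a fixed background, with $\alpha\to0$ taken at fixed $L$. The
states that attain the coefficient in (\ref{B}) carry negative mass
near the wall. For a two-sided bound on the energy density we have
determined the order of the excess, but not its coefficient. That
coefficient and the extension to interacting fields remain open.

\end{document}
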